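\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Explicit Formulas for Pattern Character Polynomials: A Short Proof]{A Short Proof of the Explicit Formulas for Permutation Pattern Character Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\pi\in S_n$, let $N_{\id_k}(\pi)$ count the increasing subsequences of length $k$ in $\pi$. Iskander proved that, for every nonempty partition $\lambda$, the mean of $\chi^{\lambda[n]}N_{\id_k}$ on $S_n$ has a closed form in $n$ and $k$ with $3|\lambda|$ terms. We give a short proof of this theorem, with the same range of validity. Up to a factor of $n!$, the mean is the trace of an operator that deletes $n-k$ letters from a word and reinserts them. The commutation relations between insertions and deletions show that these traces satisfy a three-term recurrence and are polynomial in $n$ when $n-k$ is fixed, and the closed form follows from these two facts. The same relations yield Iskander's two companion theorems.
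\end{abstract}

\maketitle

\section{Introduction}

For permutations $\pi\in S_n$ and $\sigma\in S_k$, write $N_\sigma(\pi)$ for the number of subsequences of $\pi$ whose entries are in the same relative order as those of $\sigma$. We will be concerned with the identity pattern $\id_k$, whose occurrences are the increasing subsequences of length $k$. We take $N_{\id_0}=1$, and $N_{\id_k}=0$ for $k<0$.

Gaetz and Ryba \cite{GR} and Gaetz and Pierson \cite{GP} studied pattern counts by pairing them with irreducible characters. Throughout the paper, fix a partition $\lambda$ of size $d\ge1$. For $n\ge d+\lambda_1$, let $\lambda[n]:=(n-d,\lambda_1,\lambda_2,\dots)$. The character $\chi^{\lambda[n]}$ is a polynomial $X^\lambda$, independent of $n$, in the numbers of cycles of each length (see Section~\ref{sec-background}). We may therefore define, for every $n\ge0$,
\[
A^{\lambda[n]}_{\id_k}:=\frac1{n!}\sum_{\pi\in S_n}X^\lambda(\pi)\,N_{\id_k}(\pi).
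\]
The polynomials of the title come from the following special case of their results, which we use only as a definition of $a^\lambda_{\id_k}$.

\begin{theorem}[Gaetz--Ryba \cite{GR}; see also {\cite[Theorem~1.3]{GP}}]\label{thm-gr}
For each $k\ge0$, there is a polynomial $a^\lambda_{\id_k}$ with $A^{\lambda[n]}_{\id_k}=a^\lambda_{\id_k}(n)$ for all sufficiently large $n$.
\end{theorem}

Gaetz and Pierson computed these polynomials for $d\le2$, and Iskander \cite{Isk} found their form for all $\lambda$. Our purpose is to give a short proof of his main theorem, which we now state. Write $(x)_r:=x(x-1)\cdots(x-r+1)$, $\binom xr:=(x)_r/r!$, and $x!:=\Gamma(x+1)$, with $1/x!:=0$ at negative integers $x$.

\begin{theorem}[{Iskander \cite[Theorem~1.5]{Isk}}]\label{thm-main}
There are $\theta^{(1)},\dots,\theta^{(3d)}\in\Q$, depending only on $\lambda$, such that for every $k\ge0$,
\begin{equation}\label{eq-main}
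(n)_d\cdot a^\lambda_{\id_k}(n)=\sum_{i=1}^{3d}\theta^{(i)}\,\frac{(\frac i2)!}{(k-\frac i2)!}\binom{n-d+\frac i2}{k}
\end{equation}
as polynomials in $n$. Furthermore, $A^{\lambda[n]}_{\id_k}=a^\lambda_{\id_k}(n)$ whenever $n\ge k+d-1$ and $(n,k)\ne(d-1,0)$.
\end{theorem}

We also recover the two theorems that accompany it. Let $f^\lambda$ be the degree of $\chi^\lambda$, and set $(-1)!!:=1$.

\begin{theorem}[{Iskander \cite[Theorem~1.6]{Isk}}]\label{thm-diagonal}
For each $j\ge0$, there is a polynomial $b^{(j)}\in\Q[n]$ of degree at most $d+2j$ such that $n!\,A^{\lambda[n]}_{\id_{n-j}}=b^{(j)}(n)$ for all $n\ge\max(j,d-1)$.
\end{theorem}

\begin{theorem}[{Iskander \cite[Theorem~1.7]{Isk}}]\label{thm-leading}
Set $\kappa_{r,j}:=\dfrac{2^j}{(r-1)!!\,(r+2j)!!}$.
\begin{itemize}
\item[(i)] We have
\[
\theta^{(3d)}=\frac{2^df^\lambda}{(d-1)!!\,(3d)!!}\qquad\text{and}\qquad\theta^{(3d-1)}=-\frac{2^df^\lambda}{(d-2)!!\,(3d-1)!!}.
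\]
\item[(ii)] In $b^{(j)}(n)$, the coefficient of $n^{d+2j}$ is $f^\lambda\kappa_{d,j}$, and that of $n^{d+2j-1}$ is
\[
-f^\lambda\Bigl(\tfrac12\bigl(d^2+(3j-1)d+2j(j-1)\bigr)\kappa_{d,j}+\kappa_{d-1,j}\Bigr).
\]
\end{itemize}
\end{theorem}

The proof in \cite{Isk} enumerates order-preserving partial permutations by type, derives a cubic equation for a generating function of their colorings, and extracts coefficients using Lagrange inversion and hypergeometric identities. It ends by deducing a recurrence, the \emph{local rule} \cite[Corollary~1.12]{Isk}, and the question of a more direct proof of this rule is raised in \cite[Section~9.3]{Isk}. We prove the local rule first and then solve it. No enumeration or generating function is needed. Apart from Theorem~\ref{thm-gr}, we quote only the Jacobi--Trudi identity and Schur--Weyl duality.

Our tools come from the study of card shuffling. The elements $\sum_\pi N_{\id_k}(\pi)\pi$ of the group algebra are symmetrized shuffling operators of Reiner, Saliola and Welker \cite{RSW}. The insertion, deletion and replacement operators of Section~\ref{sec-words}, their commutation relations, and the idea of lifting vectors by inserting a letter are taken from the work of Dieker and Saliola \cite{DS} on the case $k=n-1$. Lafreni\`ere \cite{Laf} found a recursion for the eigenvalues for all $k$, and Brauner, Commins, Grinberg and Saliola \cite{BCGS} simplified its proof and extended it to Hecke algebras. Our identity \eqref{eq-lift} is the case of this recursion in which a box is added to the first row. We reprove the little that we need, and we never diagonalize the operators. What is added here is the observation that this one case gives the local rule, together with the polynomiality of the traces (Lemma~\ref{lem-trace}) and the derivation of \eqref{eq-main} from these two facts.

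The connection with shuffling also settles the nonnegativity assertion of \cite[Conjecture~1.4]{GP}, which was verified for $d\le10$ in \cite[Proposition~1.11]{Isk}. It is an immediate consequence of the positive semidefiniteness observed in \cite{RSW}, although we have not seen this consequence recorded.

\begin{corollary}\label{cor-positive}
For all $\nu\vdash n$ and $0\le k\le n$, we have $\sum_{\pi\in S_n}\chi^\nu(\pi)N_{\id_k}(\pi)\ge0$.
\end{corollary}

Sections~\ref{sec-background} and~\ref{sec-words} set up characters and operators on words. Section~\ref{sec-overview} states the two propositions on which the proof rests, and Sections~\ref{sec-traces} and~\ref{sec-local} prove them. Section~\ref{sec-formula} deduces Theorem~\ref{thm-main}. Section~\ref{sec-applications}, which is not needed for that theorem, treats the remaining statements above.

\section{Background on Character Polynomials}\label{sec-background}

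We use words in the alphabet $\{0,1,\dots,d\}$, and we pad $\lambda$ with zeros so that it has $d$ entries. The \emph{content} of a word is the vector $\mu=(m,\beta)\in\Z\times\Z^d$, where $m$ counts its zeros and $\beta_a$ counts its letters $a\ge1$. Let $W(\mu)$ be the $\Q$-vector space with basis the words of content $\mu$; it is zero if $\mu$ has a negative entry. With $|\beta|:=\sum_a\beta_a$ and $\beta!:=\prod_a\beta_a!$, we have
\begin{equation}\label{eq-dim}
\dim W(m,\beta)=\frac{(m+|\beta|)_{|\beta|}}{\beta!}\qquad(m\ge0,\ \beta\in\Z_{\ge0}^d).
\end{equation}
A permutation $\pi\in S_n$ acts on words of length $n$ by moving the letter in position $p$ to position $\pi(p)$.

Let $\phi_\beta(\pi)$ be the trace of $\pi\in S_n$ on $W(n-|\beta|,\beta)$. A word is fixed by $\pi$ exactly when it is constant on cycles. So if $\pi$ has $m_r$ cycles of length $r$, then $\phi_\beta(\pi)$ is the coefficient of $y^\beta$ in $\prod_r(1+y_1^r+\dots+y_d^r)^{m_r}$, which is a polynomial in the $m_r$. The Jacobi--Trudi identity \cite[I.3, I.7]{Mac} says that for $n\ge d+\lambda_1$, the character $\chi^{\lambda[n]}$ equals
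\begin{equation}\label{eq-jt}
X^\lambda:=\sum_w\sgn(w)\,\phi_{(\lambda_a-a+w(a))_{1\le a\le d}}=\sum_{\beta\in\Z_{\ge0}^d,\ |\beta|\le d}c_\beta\,\phi_\beta .
\end{equation}
Here $w$ runs over the permutations of $\{0,\dots,d\}$, the term of $w$ has $|\beta|=d-w(0)$, and the integers $c_\beta$ are obtained by collecting terms. A polynomial in the $m_r$ is determined by its values on $S_n$ for large $n$, since one may adjoin a long cycle to any permutation. Thus \eqref{eq-jt} is the same polynomial $X^\lambda$ as in \cite{Isk}.

\section{Operators on Words}\label{sec-words}

\begin{definition}
For letters $a,b$, define linear operators on the span of all words as follows:
\begin{itemize}
\item $U_a$ inserts the letter $a$, summing over the $n+1$ slots of a word of length $n$;
\item $D_a$ deletes one letter $a$, summing over its occurrences;
\item $E_{ab}$ changes one letter $b$ to $a$, summing over the occurrences of $b$.
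\end{itemize}
We call these operators \emph{generators}. The operator $L:=\sum_aE_{aa}$ multiplies a word by its length.
\end{definition}

For the inner product in which the words are orthonormal, $D_a$ is the adjoint of $U_a$.

\begin{lemma}[cf.\ \cite{DS}]\label{lem-relations}
We have
\begin{gather*}
[U_a,U_b]=[D_a,D_b]=0,\qquad [E_{ab},E_{a'b'}]=\delta_{ba'}E_{ab'}-\delta_{ab'}E_{a'b},\\
[E_{ab},U_c]=\delta_{bc}U_a,\qquad [E_{ab},D_c]=-\delta_{ac}D_b,\qquad [D_a,U_b]=E_{ba}+\delta_{ab}(L+1).
\end{gather*}
Moreover, $U_0$ is injective.
\end{lemma}

\begin{proof}
Both $U_aU_b$ and $U_bU_a$ sum over all choices of positions for the two new letters, so they agree. Taking adjoints gives $[D_a,D_b]=0$. In a commutator involving $E_{ab}$, the terms in which the two operations affect different letters cancel. What remains are the terms in which the second operation acts on the letter produced by the first, and these are as stated.

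Now apply $D_aU_b$ to a word of length $n$. Deleting the inserted letter contributes $\delta_{ab}(n+1)$ times the word. If an old letter $a$ is deleted, then $b$ has $n+1$ slots available, against $n$ in $U_bD_a$. The two slots adjacent to the deleted letter give the same word, so the surplus is the word with that $a$ changed to $b$. This proves the last relation. It gives $\|U_0v\|^2=\|D_0v\|^2+(2m+|\beta|+1)\|v\|^2$ for $v\in W(m,\beta)$, whence injectivity.
\end{proof}

\begin{lemma}[cf.\ \cite{RSW}]\label{lem-shuffle}
For $j\ge0$, the operator
\[
R_j:=\frac1{j!}\sum_{a_1,\dots,a_j}U_{a_1}\cdots U_{a_j}D_{a_j}\cdots D_{a_1}
\]
acts on words of length $n$ as $\sum_{\pi\in S_n}N_{\id_{n-j}}(\pi)\,\pi$.
\end{lemma}

\begin{proof}
A term of $j!R_j$ chooses distinct positions $p_1,\dots,p_j$ of the input and distinct positions $q_1,\dots,q_j$ of the output. It moves the letter at $p_i$ to $q_i$ and keeps the other letters in order. Such a choice amounts to a permutation $\pi$, a set of $n-j$ positions on which $\pi$ is increasing, and one of the $j!$ orderings of the remaining positions.
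\end{proof}

Finally, we recall Schur--Weyl duality \cite[Sections~6.1 and~15.3]{FH} in the following form. For $m\ge\lambda_1$, the space of highest weight vectors
\[
H_m:=\{v\in W(m,\lambda):E_{ab}v=0\text{ for all }a<b\}
\]
is an irreducible representation of $S_{m+d}$ with character $\chi^{\lambda[m+d]}$.

\section{Proof Overview}\label{sec-overview}

It is convenient to index by $j=n-k$ and to clear denominators. For $j,n\ge0$, let
\[
T_j(n):=\sum_{\pi\in S_n}X^\lambda(\pi)\,N_{\id_{n-j}}(\pi)=n!\,A^{\lambda[n]}_{\id_{n-j}},
\]
so that $T_j(n)=0$ for $n<j$. Lemma~\ref{lem-shuffle} expresses this number as a trace in two ways:
\begin{align}
T_j(n)&=\sum_\beta c_\beta\tr\bigl(R_j\mid W(n-|\beta|,\beta)\bigr)&&(n\ge0),\label{eq-T-words}\\
T_j(n)&=\tr(R_j\mid H_{n-d})&&(n\ge d+\lambda_1).\label{eq-T-specht}
\end{align}
Each expression leads to one of the following propositions.

\begin{proposition}\label{prop-poly}
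For each $j\ge0$, there is a polynomial $b^{(j)}\in\Q[n]$ of degree at most $d+2j$ with $T_j(n)=b^{(j)}(n)$ for all $n\ge d$.
\end{proposition}

\begin{proposition}[Local rule]\label{prop-local}
For all $j\ge d$ and $n\ge d$,
\[
T_j(n+1)=T_j(n)+(2n-d+2-j)\,T_{j-1}(n).
\]
\end{proposition}

The local rule determines the values in the range of Theorem~\ref{thm-main} from those on the two edges $k=0$ and $j=d-1$. Every summand of \eqref{eq-main} obeys the same rule, so only the edges have to be matched. On the second edge, $kT_{d-1}$ is a polynomial in $k$ of degree less than $3d$, and this is the source of the $3d$ coefficients.

\section{Polynomiality of Traces}\label{sec-traces}

Each generator adds a fixed vector, its \emph{shift}, to the content of a word. Call a product of generators \emph{balanced} if the shifts of its factors sum to zero. If $M$ is a linear combination of balanced products, let $t_M(\mu):=\tr(M\mid W(\mu))$. We compute these traces by moving one factor around the trace, a device familiar from the computation of radial parts in Lie theory.

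\begin{lemma}\label{lem-trace}
Let $M$ be a balanced product of $p$ generators, and let $\beta\in\Z_{\ge0}^d$. Then there is a polynomial in $\Q[m]$ of degree at most $p+|\beta|$ that agrees with $t_M(m,\beta)$ for all $m\ge0$.
\end{lemma}

\begin{proof}
We use induction on $p$, for all $\beta$ at once. By Lemma~\ref{lem-relations}, exchanging two adjacent factors changes $M$ by a linear combination of shorter balanced products. We may therefore reorder the factors at will.

If every factor has the form $E_{aa}$, then $M$ acts on $W(m,\beta)$ by a scalar that is a polynomial in $m$ of degree at most $p$, and \eqref{eq-dim} applies.

Otherwise $M$ has a factor $G$ that is either some $U_a$, or some $E_{ab}$ with $a\notin\{0,b\}$. Indeed, if $M$ has no insertion, then it has no deletion, and a factor $E_{0b}$ with $b\ne0$ must be balanced by a factor $E_{bc}$ with $c\ne b$. Write $M=GM'$, let $\gamma$ be the shift of $G$, and set $C:=[M',G]$. This is a linear combination of balanced products of at most $p-1$ generators. Cyclicity of the trace gives
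\[
t_M(\mu)=\tr\bigl(M'G\mid W(\mu-\gamma)\bigr)=t_M(\mu-\gamma)+t_C(\mu-\gamma).
\]
Since $G$ creates a letter $a$, we have $\gamma_a=1$, and $t_M(\mu)=0$ when $\mu_a=0$. Iterating, we obtain
\begin{equation}\label{eq-telescope}
t_M(\mu)=\sum_{i=1}^{\mu_a}t_C(\mu-i\gamma)\qquad(\mu_a\ge0).
\end{equation}
Take $\mu=(m,\beta)$. If $G=U_0$, the right side is $\sum_{0\le m'<m}t_C(m',\beta)$, and summation raises the degree by at most one. In all other cases $a\ne0$, so the number of terms is $\beta_a$, independent of $m$. The $i$th term is $t_C(m,\beta')$ or $t_C(m+i,\beta')$ for a fixed $\beta'\in\Z_{\ge0}^d$ with $|\beta'|\le|\beta|$. In either case the induction hypothesis completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-poly}]
The operator $R_j$ is a linear combination of balanced products of $2j$ generators. For $n\ge d$, each term of \eqref{eq-T-words} has $|\beta|\le d$ and $n-|\beta|\ge0$, so Lemma~\ref{lem-trace} applies.
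\end{proof}

\section{The Local Rule}\label{sec-local}

\begin{lemma}\label{lem-commute}
Let $v\in W(m,\beta)$ and $n:=m+|\beta|$. Let $a_1,\dots,a_j$ be letters such that $E_{0a_i}v=0$ whenever $a_i\ne0$. Write $\mathbf D:=D_{a_j}\cdots D_{a_1}$, and let $\mathbf D_i$ be this product with the factor $D_{a_i}$ omitted. Then
\[
\mathbf DU_0v=U_0\mathbf Dv+(m+n+2-j)\sum_{i\,:\,a_i=0}\mathbf D_iv.
\]
\end{lemma}

\begin{proof}
Moving $U_0$ to the left gives
\[
\mathbf DU_0v-U_0\mathbf Dv=\sum_{i=1}^jD_{a_j}\cdots D_{a_{i+1}}\bigl(E_{0a_i}+\delta_{0a_i}(L+1)\bigr)D_{a_{i-1}}\cdots D_{a_1}v.
\]
In the $i$th summand, $L+1$ acts as $n-i+2$. Now move $E_{0a_i}$ to the right. Passing $D_{a_l}$, where $l<i$, produces the term $-\delta_{0a_l}\mathbf D_lv$, and at the end $E_{0a_i}v=m\delta_{0a_i}v$. The total coefficient of $\delta_{0a_i}\mathbf D_iv$ is therefore $(n-i+2)+m-(j-i)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-local}]
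For fixed $j$, both sides are polynomials in $n\ge d$ by Proposition~\ref{prop-poly}. So we may assume that $m:=n-d\ge\lambda_1$ and use \eqref{eq-T-specht}.

The injective map $U_0$ commutes with $E_{ab}$ for $a<b$. Hence a vector $v\in W(m,\lambda)$ lies in $H_m$ if and only if $U_0v\in H_{m+1}$. For $v\in H_m$, multiply the identity of Lemma~\ref{lem-commute} on the left by $U_{a_1}\cdots U_{a_j}/j!$ and sum over the letters. As the $U_a$ commute, we obtain
\begin{equation}\label{eq-lift}
R_jU_0v=U_0\bigl(R_j+(m+n+2-j)R_{j-1}\bigr)v.
\end{equation}
Thus $R_j$ preserves $U_0H_m$, and its trace there is the right side of the local rule. It remains to show that $R_j$ maps all of $H_{m+1}$ into $U_0H_m$.

Let $v\in H_{m+1}$, and suppose that $a_1,\dots,a_j$ are all nonzero. We claim that $D_{a_j}\cdots D_{a_1}v=0$. The words in $v$ have only $d$ nonzero letters, which settles the case $j>d$. If $j=d$, then all these words are sent to the same multiple of $0^{m+1}$, so it suffices that the coefficients of $v$ sum to zero. They do, because $E_{01}v=0$ and $E_{01}$ multiplies the sum of the coefficients by $\lambda_1\ne0$.

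Every surviving term of $R_jv$ therefore contains a factor $U_0$, so $R_jv=U_0v'$ for some $v'\in W(m,\lambda)$. By Lemma~\ref{lem-shuffle} we have $R_jv\in H_{m+1}$, and hence $v'\in H_m$.
\end{proof}

\section{The Explicit Formula}\label{sec-formula}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Put $m:=n-d$. The conditions $k\ge0$, $n\ge k+d-1$ and $(n,k)\ne(d-1,0)$ describe the region $m\ge0$, $0\le k\le m+1$. On this region, define
\[
u(m,k):=(n)_d\,A^{\lambda[n]}_{\id_k}=\frac{T_{n-k}(n)}{m!}.
\]
Proposition~\ref{prop-local} with $j=n-k$ reads
\begin{equation}\label{eq-rec}
(m+1)\,u(m+1,k+1)=u(m,k)+(m+k+2)\,u(m,k+1)\qquad(0\le k\le m).
\end{equation}
With $j=n+1$, it reads $u(m+1,0)=u(m,0)$. For large $m$ we have $u(m,0)=0$ by orthogonality of characters, so $u(m,0)=0$ for all $m\ge0$.

For an integer $i\ge1$, write $s:=i/2$ and define
\[
g_i(m,k):=\frac{s!}{(k-s)!}\binom{m+s}{k},\qquad P_i(k):=s\,(k+s-1)_{i-1}.
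\]
Each $g_i$ satisfies \eqref{eq-rec}. Indeed, after the common factor $\frac{s!}{(k+1)\,(k+1-s)!}\binom{m+s}k$ is taken out, this is the identity
\[
(m+1)(m+1+s)=(k+1)(k+1-s)+(m+k+2)(m+s-k).
\]
At integers $k\ge0$ we have $P_i(k)=s\,(k+s-1)!/(k-s)!$, so the values of $g_i$ on the two edges of the region are
\begin{equation}\label{eq-edges}
g_i(m,0)=P_i(0)\qquad\text{and}\qquad g_i(k-1,k)=\frac{P_i(k)}{k!}\quad(k\ge1).
\end{equation}

The polynomial $P_i\in\Q[k]$ has degree exactly $i-1$, and $b^{(d-1)}$ has degree at most $3d-2$. Hence there are unique $\theta^{(i)}\in\Q$ such that
\begin{equation}\label{eq-theta}
k\,b^{(d-1)}(k+d-1)=\sum_{i=1}^{3d}\theta^{(i)}P_i(k)
\end{equation}
as polynomials in $k$. Let $g:=\sum_i\theta^{(i)}g_i$. By \eqref{eq-edges}, evaluating \eqref{eq-theta} at $k=0$ gives $g(m,0)=0=u(m,0)$. Evaluating it at $k\ge1$ gives
\[
g(k-1,k)=\frac{T_{d-1}(k+d-1)}{(k-1)!}=u(k-1,k).
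\]
So $u$ and $g$ agree on both edges and both satisfy \eqref{eq-rec}. By induction on $m$, they agree on the whole region.

For fixed $k$, the two sides of \eqref{eq-main} therefore agree for all large $n$, and hence as polynomials. On the region we now have $(n)_d\,A^{\lambda[n]}_{\id_k}=(n)_d\,a^\lambda_{\id_k}(n)$ with $(n)_d\ne0$, which proves the last assertion.
\end{proof}

Any coefficients satisfying Theorem~\ref{thm-main} must satisfy \eqref{eq-theta}, so they are unique.

\begin{example}
For $\lambda=(1)$ we have $b^{(0)}(n)=n-1$, and \eqref{eq-theta} becomes
\[
k(k-1)=\theta^{(1)}\cdot\tfrac12+\theta^{(2)}\cdot k+\theta^{(3)}\cdot\tfrac32\bigl(k^2-\tfrac14\bigr).
\]
The solution $(\frac12,-1,\frac23)$ is the first row of \cite[Figure~1]{Isk}.
\end{example}

\section{Applications}\label{sec-applications}

\subsection{Polynomiality along diagonals}

Proposition~\ref{prop-poly} contains all of Theorem~\ref{thm-diagonal} except for the value $n=d-1$. To reach it, we evaluate the polynomial of Lemma~\ref{lem-trace}, which we denote by $\hat t_M(m,\beta)$, at $m=-1$.

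\begin{lemma}\label{lem-endpoint}
If $\beta\ne0$, then $\hat t_M(-1,\beta)=0=t_M(-1,\beta)$.
\end{lemma}

\begin{proof}
We follow the induction in Lemma~\ref{lem-trace}. In the first case, the polynomial \eqref{eq-dim} vanishes at $m=-1$. If $G=U_0$, then $\hat t_M(-1,\beta)=\hat t_M(0,\beta)-\hat t_C(-1,\beta)=0$.

In the remaining cases, \eqref{eq-telescope} holds at $m=-1$ both for the traces $t$ and for the polynomials $\hat t$. By Lemma~\ref{lem-trace} and the induction hypothesis, the two right sides agree term by term, except possibly for a term $\hat t_C(-1,0)$. This term occurs only when $G=U_a$ with $a\ne0$, and we must show that it vanishes.

Here $M'$ lowers the number of letters $a$, so it kills $0^m$. Thus $t_C(m,0)$ is the coefficient of $0^m$ in $M'U_a0^m$. Let $[\mu]$ be the sum of all words of content $\mu$. A generator with shift $\gamma$ sends a nonzero $[\mu]$ to $[\mu+\gamma]$ times an affine function of $\mu$, and for a deletion this function is the length $|\mu|$. So for large $m$, our coefficient is either zero or a fixed product of affine functions of $m$. One of the factors is $m+1$, since some deletion must bring the length down from $m+1$ to $m$.
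\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-diagonal}]
At $n=d-1$, apply Lemma~\ref{lem-trace} to the terms of \eqref{eq-T-words} with $|\beta|<d$, and Lemma~\ref{lem-endpoint} to those with $|\beta|=d$. This gives $T_j(d-1)=b^{(j)}(d-1)$.
\end{proof}

\subsection{Leading coefficients}

\begin{proof}[Proof of Theorem~\ref{thm-leading}]
We compute $b^{(j)}$ from \eqref{eq-T-words} modulo polynomials of degree at most $d+2j-2$. By Lemma~\ref{lem-trace}, we may drop the terms with $|\beta|\le d-2$. We may also drop every product in $R_j$ that contains some $U_a$ with $a\ne0$: by \eqref{eq-telescope} with $G=U_a$, its trace has degree at most $(2j-1)+(|\beta|-1)$. Only $U_0^jD_0^j/j!$ remains.

Let $\tau_j(m)$ be the trace of this operator on $W(m,\beta)$, and put $r:=|\beta|$. Cyclicity of the trace and Lemma~\ref{lem-commute} with all $a_i=0$ give, for $j\ge1$,
\[
\tau_j(m+1)=\tfrac1{j!}\tr\bigl(U_0^{j-1}D_0^jU_0\mid W(m,\beta)\bigr)=\tau_j(m)+(2m+r+2-j)\,\tau_{j-1}(m).
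\]
Also $\tau_j(0)=0$ for $j\ge1$, and $\tau_0$ is given by \eqref{eq-dim}. The solution is
\[
\tau_j(m)=\frac{r!}{\beta!}\,B_{r,j}(m+r),\qquad\text{where}\quad B_{r,j}(n):=\frac{(n)_{r+j}\,(n-\frac r2)_j}{r!\,(j+\frac r2)_j}.
\]
To check this, put $x:=m+1$ and $h:=r/2$. The recurrence then reduces to the identity
\[
(x+2h)(x+h)-(x-j)(x+h-j)=(h+j)(2x+2h-j).
\]

The terms of \eqref{eq-jt} with $w(0)=0$ and with $w(0)=1$ form the Jacobi--Trudi determinants of $\lambda$ and of $\lambda/(1)$, the latter with a minus sign. Both shapes have $f^\lambda$ standard tableaux. Hence $\sum_{|\beta|=r}c_\beta\,r!/\beta!$ equals $f^\lambda$ for $r=d$ and $-f^\lambda$ for $r=d-1$. Modulo degree $d+2j-2$, we conclude that
\[
b^{(j)}\equiv f^\lambda\,(B_{d,j}-B_{d-1,j}).
\]
The polynomial $B_{r,j}$ has degree $r+2j$ and leading coefficient $\kappa_{r,j}$, and the sum of its roots is $\frac12(r^2+(3j-1)r+2j(j-1))$. This proves (ii).

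For $r=d$ and $j=d-1$, the sum of the roots is $(3d-2)(d-1)$, so the roots of $B_{d,d-1}(k+d-1)$ sum to zero. The left side of \eqref{eq-theta} thus begins with $f^\lambda(\kappa_{d,d-1}k^{3d-1}-\kappa_{d-1,d-1}k^{3d-2})$. The roots of $P_i$ also sum to zero, so $P_i(k)=\frac i2k^{i-1}+O(k^{i-3})$. Comparing coefficients gives
\[
\theta^{(3d)}=\frac{2}{3d}\,f^\lambda\kappa_{d,d-1}\qquad\text{and}\qquad\theta^{(3d-1)}=-\frac2{3d-1}\,f^\lambda\kappa_{d-1,d-1},
\]
which is (i).
\end{proof}

\subsection{Nonnegativity}

\begin{proof}[Proof of Corollary~\ref{cor-positive}]
The claim is clear for the trivial character. Otherwise $\nu=\lambda[n]$ for a nonempty $\lambda$, and by \eqref{eq-T-specht} the sum is the trace of $R_{n-k}$ on the invariant subspace $H_{n-d}$. Each summand in the definition of $R_{n-k}$ is an operator times its adjoint, so $R_{n-k}$ is positive semidefinite and this trace is nonnegative.
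\end{proof}

\end{document}
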